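# Adiabatic invariants and subpolynomial self-truncation in the two-dimensional Fourier-truncated Gross-Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the two-dimensional Gross-Pitaevskii equation show a partially thermalized regime. Its self-truncation wave number $k_c(t)$ appears to grow as $t^\alpha$ or as $\log t$, depending on the initial condition. We prove that the power law cannot persist. For all but countably many couplings, and for every initial condition of finite energy other than the uniform state, the thermalized range grows more slowly than any power of $t$. For almost every coupling, and for every rational one, we obtain $k_c(t)\le C\exp(C\log t/\sqrt{\log\log t})$. The bounds are uniform in the Fourier cutoff $k_{\max}$ and hold also without a cutoff. They follow from the conservation of the total number of Bogoliubov excitations, for times longer than any inverse power of the condensate depletion. At fixed energy, complete thermalization therefore takes longer than any power of $k_{\max}$. A second adiabatic invariant blocks, for similar times, the direct cascade from a weak, narrow band of excitations.

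## 1. Introduction

A classical Bose field in a periodic box relaxes by sending particles to the condensate and energy to small scales. Krstulovic and Brachet [1] found that, in the three-dimensional (3D) Gross-Pitaevskii (GP) equation, this process slows down spontaneously. The modes below a self-truncation wave number $k_c$ thermalize, and $k_c$ then creeps towards the cutoff. Shukla, Brachet and Pandit [2] identified the same regime in two dimensions (2D). They fitted $k_c\sim t^\alpha$, with $\alpha$ between $0.02$ and $0.29$, and suggested logarithmic growth for their slowest runs. Wave-turbulence theory, which applies to large boxes, yields self-similar fronts that advance as powers of time [3–5]. The discreteness of the wave vectors is expected to impede such fronts [6]. To our knowledge, the long-time law of self-truncation in a fixed box has not been established.

The closest rigorous results come from normal-form theory. Faou, Gauckler and Lubich [7] proved that, for almost every coupling, a plane wave is stable for arbitrarily long polynomial times. Their perturbations must be small in a Sobolev space $H^m$ of high order. This excludes partially thermalized states, which are not small even in $H^1$. Bernier and Grébert [8], and Bernier, Grébert and Robert [9], controlled the low modes of small, rough solutions of equations with a generic potential. In those works an exact conservation law keeps the solution small. There is also much instability near a plane wave, both in $H^m$ with $0<m<1$ [10] and in $H^m$ with $m\ge2$, where unbounded orbits have recently been constructed [11].

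Our principal results are the following.

1. Near the condensate, two sums over *all* Bogoliubov modes are conserved for superpolynomial times. One is the number of excitations. The energy need not be small.
2. For every nonuniform solution of finite energy, the depletion $1-N_0(t)$ is at least $t^{-o(1)}$ as $t\to\infty$. Hence $k_c(t)\le t^{o(1)}$: the asymptotic exponent is $\alpha=0$, whatever the initial condition.
3. A weak, narrow band of excitations at high wave numbers retains almost all its energy for superpolynomial times.
4. At fixed energy, the time needed for complete thermalization exceeds every power of $k_{\max}$.

These results hold for all the couplings used in [2]. We take the elimination of the zero mode from [7], the idea of controlling small divisors without loss in the large wave numbers from [8], and the polynomial norms from [9], where they are credited to an idea of Bourgain. The two invariants, the treatment of explicit couplings, and the consequences for all times are the new elements.

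Section 2 defines the model and the admissible couplings. Section 3 presents the results, and section 4 our conclusions. The small divisors are estimated in Appendix A, and the invariants are constructed in Appendix B.

## 2. Model, Couplings, and Initial Conditions

### 2.1. The Gross-Pitaevskii equation

Consider $i\partial_t\psi=-\nabla^2\psi+g|\psi|^2\psi$, with $g>0$ and particle number $1$, on a periodic square of side $L$. We measure wave numbers in units of $2\pi/L$ and time in units of $(L/2\pi)^2$, and we rescale the mean density to $1$. The truncated equation becomes

$$
i\partial_t\psi=-\nabla^2\psi+\mu\,\mathcal P\big[|\psi|^2\psi\big],\qquad \mu=\frac{g}{4\pi^2}. \tag{1}
$$

Here $\psi=\sum_k\psi_ke^{ik\cdot x}$ with $k\in\mathbb Z^2$, and $\mathcal P$ projects onto $|k|\le k_{\max}$. We allow $k_{\max}=\infty$, in which case we use the global $H^1$ solutions of [12]. The collocation scheme without dealiasing, used in [2], is also covered (section B.4).

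Let $\langle\cdot\rangle$ denote the spatial average. Equation (1) conserves $\langle|\psi|^2\rangle=1$ and the Hamiltonian $H=\langle|\nabla\psi|^2+\frac\mu2|\psi|^4\rangle$, whose value we call $E$. We write

$$
N_0=|\psi_0|^2,\qquad D=1-N_0,\qquad G=\langle|\nabla\psi|^2\rangle .
$$

The positive constants $C,c$ depend only on $\mu$ unless we say otherwise. No constant depends on $k_{\max}$.

### 2.2. Bogoliubov variables

When $\psi_0\ne0$, write $\psi=e^{i\phi}(\sqrt{1-D}+v)$ with $\langle v\rangle=0$, so that $D=\langle|v|^2\rangle$. The phase $\phi$ drops out, and $i\dot v_k=\partial H/\partial\bar v_k$ for $k\neq0$ [7, section 2]. In these variables $H=\mu/2+H_2+P$, where

$$
\begin{aligned}
H_2&=\sum_{k\ne0}\big[(k^2+\mu)|v_k|^2+\mu\,\mathrm{Re}\,(v_kv_{-k})\big],\\
P&=\mu\Big[2\sqrt{1-D}\;\mathrm{Re}\langle|v|^2v\rangle+\tfrac12\langle|v|^4\rangle-\tfrac32D^2-D\,\mathrm{Re}\langle v^2\rangle\Big].
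\end{aligned}\tag{2}
$$

Let $\omega_k=\sqrt{k^4+2\mu k^2}$. Define $u_k>w_k>0$ by $u_k^2-w_k^2=1$ and $2u_kw_k=\mu/\omega_k$. The canonical transformation $v_k=u_ka_k-w_k\bar a_{-k}$ gives $H_2=\sum\omega_k|a_k|^2$. Since $u_k+w_k\le\kappa\equiv(1+2\mu)^{1/4}$, every even weight $f_k\ge0$ satisfies

$$
\kappa^{-2}\sum f_k|a_k|^2\le\sum f_k|v_k|^2\le\kappa^2\sum f_k|a_k|^2. \tag{3}
$$

We split the frequency as $\omega_k=k^2+\mu-\theta(k^2)$, with

$$
\theta(m)=\frac{\mu^2}{m+\mu+\sqrt{m^2+2\mu m}}\le\min\Big(\mu,\frac{\mu^2}{2m}\Big). \tag{4}
$$

The two adiabatic invariants are

$$
\mathcal N=\sum_{k\neq0}|a_k|^2,\qquad \Theta=\sum_{k\ne0}\theta(k^2)|a_k|^2 .
$$

By (3), $\mathcal N$ is comparable to $D$, and $\Theta$ is comparable to $\sum_{k\ne0}|\psi_k|^2/k^2$.

We also use $\langle|\psi|^4\rangle\ge1$ and the Gagliardo-Nirenberg inequalities $\langle|v|^4\rangle\le CDG$ and $\langle|v|^6\rangle\le CDG^2$. They give

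$$
G\le E-\tfrac\mu2\le G+CD(1+G),\qquad |P|\le CD\,(\sqrt G+G+D). \tag{5}
$$

### 2.3. Couplings and initial conditions

Our qualitative results require only that $\mu$ be transcendental. For explicit rates we use a stronger condition:

**(T)** There is a $B$ such that $|Q(\mu)|\ge(3\lambda)^{-Bd^4}$ for all integers $d,\lambda\ge1$ and every nonzero integer polynomial $Q$ of degree at most $d$ and length at most $\lambda$.

The length is the sum of the moduli of the coefficients. Appendix A shows that (T) holds for almost every $g$ and for every rational $g>0$. This includes the values $g=1000$, $2000$, $5000$ and $10000$ of [2].

The initial condition is any field of finite energy. It may contain vortices, and it need not be random.

## 3. Results

### 3.1. Evolution of the zero-wave-number population

Consider a process that changes the number of excitations by $\nu$. Its frequency mismatch is an integer, plus $\mu\nu$, plus a signed sum of values of $\theta$. At each fixed order with $\nu\ne0$, this mismatch stays away from zero *uniformly in the wave numbers* (Lemma A). This is the mechanism behind the next theorem, which we prove in Appendix B.

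**Theorem 1.** *Let $\mu$ be transcendental and let $s\ge12$ be an integer. There are $\delta_s>0$ and $C_s$ with the following property. If $0<\delta\le\delta_s$, $E\le1/\delta$ and $\mathcal N(0)\le\delta^2$, then for $|t|\le\delta^{-s}$ we have $\mathcal N(t)\le4\delta^2$ and*

$$
\big|\sqrt{\mathcal N(t)}-\sqrt{\mathcal N(0)}\big|+\big|\sqrt{\Theta(t)}-\sqrt{\Theta(0)}\big|\le C_s\,\delta^2\log^3(1/\delta). \tag{6}
$$

*Under (T), for all small $\delta$, the same hypotheses give the same conclusions for $|t|\le\delta^{-c\sqrt{\log\log(1/\delta)}}$, with $\delta^{7/4}$ on the right of (6).*

In particular, the condensate is orbitally stable in $L^2$ for superpolynomial times, under perturbations that may be large in $H^1$. Time reversal turns this local statement into one about all solutions and all times.

**Theorem 2.** *Let $\mu$ be transcendental and $\epsilon>0$. Every solution of energy at most $E$ satisfies*

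$$
1-N_0(t)\ge c_*\min\{D(0),\,(1+|t|)^{-\epsilon}\}\qquad\text{for all }t, \tag{7}
$$

*where $c_*>0$ depends only on $\mu$, $E$ and $\epsilon$. Under (T), with $c_*$ depending only on $\mu$ and $E$,*

$$
1-N_0(t)\ge c_*\min\Big\{D(0),\,\exp\Big(-\frac{C\log t}{\sqrt{\log\log t}}\Big)\Big\}\qquad\text{for }t\ge16. \tag{8}
$$

*Proof.* If $D(t)=0$, the solution is uniform at all times. Otherwise take $s\ge\max(12,2/\epsilon)$ and put $\delta=\kappa\sqrt{D(t)}$. If $\delta>\min(\delta_s,1/E)$, then $D(t)$ exceeds a constant and (7) holds.

In the remaining case $\mathcal N(t)\le\delta^2$ by (3), so Theorem 1 applies with $t$ as the initial time. If $|t|\le\delta^{-s}$, it gives $D(0)\le\kappa^2\mathcal N(0)\le4\kappa^4D(t)$. If $|t|>\delta^{-s}$, then $D(t)>\kappa^{-2}|t|^{-2/s}$. This proves (7).

Under (T), the second alternative becomes $c\,x\sqrt{\log x}<\log t$, with $x=\log(1/\delta)$. Either $x\le\sqrt{\log t}$ or $\log x\ge\frac12\log\log t$. In both cases $x\le C\log t/\sqrt{\log\log t}$, which gives (8). ∎

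Theorem 1 does need an arithmetic condition. Take $\mu=2$, a large integer $j$, $k_{\max}\ge3j$, and

$$
k_1=(j,j+1),\qquad k_2=(j,1-j),\qquad k_3=k_1+k_2 .
$$

Then $k_1\cdot k_2=1$, so $\omega_{k_1}+\omega_{k_2}-\omega_{k_3}=O(j^{-2})$. Start from $a_{k_1}=a_{k_2}=-ia_{k_3}=\delta=1/j$, with all other modes empty. The energy is bounded in $j$.

In the algebra $\ell^1$, the nonlinear vector field is $O(\|a\|_{\ell^1}^2)$. Hence $a(t)$ differs from the linear evolution by $O(\delta^2t)$ for $0\le t\le\tau/\delta$, where $\tau$ is a small constant. The only cubic term of $P$ supported on these three modes is $(8+o(1))\,\mathrm{Re}(a_{k_1}a_{k_2}\bar a_{k_3})$. Therefore $\dot{\mathcal N}=(8+o(1))\delta^3+O(\delta^4(1+t))$, and $\mathcal N$ changes by a fixed fraction in the time $\tau/\delta$.

### 3.2. Partial thermalization and self-truncation

#### 3.2.1. Growth of the thermalized range

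In the partially thermalized regime of [2], the occupation-number spectrum is $n(k)\sim1/k$ for $k<k_c$. Each of these modes then carries about the same kinetic energy, which is at most of order $E/k_c^2$. We use only a weak, one-sided form of this property.

Fix $b\ge1$ and $0<\beta\le2$. We call a state *thermalized up to* $K\ge2$ if

$$
\sum_{|k|\le p}k^2|\psi_k|^2\le bE\,(p/K)^\beta\qquad\text{for }1\le p\le K. \tag{9}
$$

Equipartition below $k_c$ gives (9) with $K=k_c$, $\beta=2$ and $b$ of order $1$. Smaller values of $\beta$ admit non-thermal power laws behind the front. Nothing is assumed about the modes above $K$.

**Theorem 3.** *Let $\mu$ be transcendental, $D(0)>0$ and $\epsilon>0$. At every time $t\geq0$ at which the solution is thermalized up to $k_c(t)$,*

$$
k_c(t)\le C_*(1+t)^\epsilon .
$$

*Under (T), for $t\ge16$,*

$$
k_c(t)\le C_*\exp\Big(\frac{C_*\log t}{\sqrt{\log\log t}}\Big).
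$$

*The constant $C_*$ depends only on $\mu$, $E$, $D(0)$, $b$, $\beta$ and, in the first bound, $\epsilon$.*

*Proof.* By (9), a shell $2^j\le|k|<2^{j+1}$ with $2^{j+1}\le K$ contributes at most $4bEK^{-\beta}$ to $D$. There are at most $\log_2K$ such shells. The remaining nonzero modes have $|k|>K/2$, so they contribute at most $4E/K^2$. Thus

$$
D\le8bE\,K^{-\beta}\log_2K\le C_*K^{-\beta/2}.
$$

Now apply Theorem 2, with $\epsilon\beta/2$ in place of $\epsilon$. ∎

The theorem is uniform in $k_{\max}$, so the slowdown is not an effect of the cutoff. A law $k_c\sim t^\alpha$ with $\alpha>0$ must end: either the front slows down, or the spectrum behind it ceases to satisfy (9).

In [2], $k_c$ is measured through the second moment of the kinetic-energy spectrum. On the self-truncated spectra described there, that moment locates the end of the thermalized range. Theorem 3 bounds this range. It does not bound the second moment of an arbitrary spectrum, which can be dominated by a faint tail such as those in [11].

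#### 3.2.2. Arrest of the cascade from a narrow band

With both invariants we can control the kinetic energy itself, for a condensate that carries excitations near a wave number $k_0\ge1$. These are initial conditions of the type called IC2 in [2]. We measure the spread of the band by

$$
V=\sum_{k\ne0}\Big(\frac{|k|}{k_0}-\frac{k_0}{|k|}\Big)^2|\psi_k|^2 .
$$

The argument combines several quadratic invariants, in the manner of Fjørtoft [13].

**Theorem 4.** *Let $\mu$ be transcendental and let $s\ge1$ be an integer. Suppose that $D_0=D(0)>0$ is small enough, depending on $\mu$ and $s$, and that*

$$
V(0)\le D_0,\qquad y\equiv k_0\sqrt{D_0}\,\log^3(1/D_0)\le1 .
$$

*Then, for $|t|\le D_0^{-s}$,*

$$
V(t)\le CV(0)+C_s\,yD_0 .
$$

*In particular, the kinetic energy outside $k_0/2\le|k|\le2k_0$ is at most $C_s\,[V(0)/D_0+y]\,G(0)$.*

*Proof.* At $t=0$ we have

$$
G/k_0^2+k_0^2\sum_{k\neq0}|\psi_k|^2/k^2=V+2D_0\le3D_0 .
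$$

Hence $G(0)\le3k_0^2D_0$ and $\Theta(0)\le CD_0/k_0^2$. The Cauchy-Schwarz inequality also gives $G(0)\ge k_0^2D_0/3$. By (5), $E$ is bounded and $G(t)\le Ck_0^2D_0$.

Apply Theorem 1 with $\delta=\kappa\sqrt{D_0}$ and exponent $2s+12$. Up to the time $D_0^{-s}$, both $\mathcal N$ and $k_0^2\Theta$ change by at most $C_syD_0$. By (5), $|P|\le CyD_0$, so $H_2=E-\mu/2-P$ changes by at most $CyD_0$.

Put $\theta_k=\theta(k^2)$ and $\theta_*=\theta(k_0^2)$, which is comparable to $k_0^{-2}$. Since $\mu^2/\theta_k=2\omega_k+\theta_k$,

$$
\mathcal V\equiv\sum_{k\ne0}\frac{(\theta_k-\theta_*)^2}{\theta_k\theta_*}|a_k|^2=\frac{\Theta}{\theta_*}-2\mathcal N+\frac{\theta_*}{\mu^2}(2H_2+\Theta).
$$

Thus $\mathcal V$ changes by at most $C_syD_0$. For $m\ge1$, the function $1/\theta(m)$ is comparable to $m$, and its derivative is comparable to $1$. The weight in $\mathcal V$ is therefore comparable to $(k^2-k_0^2)^2/(k^2k_0^2)$. By (3), $\mathcal V$ is comparable to $V$, which proves the first claim.

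Outside the stated band, $k^2\le Ck_0^2(|k|/k_0-k_0/|k|)^2$. This proves the second claim. ∎

For a Gaussian band of fixed width and large $k_0$, we have $V(0)/D_0=O(k_0^{-2})$. Since $k_0^2D_0$ is comparable to $G(0)$, the condition $y\ll1$ requires only $G(0)\ll(\log k_0)^{-6}$. Almost all the kinetic energy then stays in the band for longer than any power of $k_0$.

### 3.3. Complete thermalization

At fixed energy and large cutoff, the equilibrium state concentrates on the condensate; compare [14]. We now quantify this and combine it with Theorem 2.

Fix $W=E-\mu/2>0$ and $0<\Delta<W$. The microcanonical ensemble is the uniform measure on the sphere $\sum|\psi_k|^2=1$, conditioned on $E-\Delta\le H\le E$.

**Theorem 5.** *Let $\mu$ be transcendental, and fix $s>0$ and $D_0>0$. For all large finite $k_{\max}$, the set*

$$
\mathcal S=\{D\ge1/k_{\max}\}
$$

*has microcanonical probability at most $e^{-ck_{\max}}$. Nevertheless, every solution with $H\le E$ and $D(0)\ge D_0$ stays in $\mathcal S$ for $|t|\le k_{\max}^s$. Under (T), it stays there for $|t|\le k_{\max}^{\,c\sqrt{\log\log k_{\max}}}$.*

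In this statement and its proof, constants may depend also on $E$ and $\Delta$.

*Proof.* The statements about time follow from Theorem 2.

Let $M$ be the number of nonzero modes; it is comparable to $k_{\max}^2$. The uniform measure on the sphere projects to a multiple of Lebesgue measure on the unit ball of $v\in\mathbb C^M$. By (5), the set $\{H\le E\}$ lies in the ellipsoid $\{G\le W\}$, whose volume is

$$
U(W)=\frac{(\pi W)^M}{M!\,\prod_{k\neq0}k^2}.
$$

In an ellipsoid $\{G\le W'\}$ with $W'\le W$, the mean of $D$ is $W'(M+1)^{-1}\sum k^{-2}\le C\log M/M$. At least half of the ellipsoid has $D$ below twice this bound. Choose $W'=W-C'\log M/M$ with $C'$ large. By (5), that half lies in $\{H\le E\}$, and its volume is at least $M^{-C}U(W)$.

The set $\{H<E-\Delta\}$ has volume at most $(1-\Delta/W)^MU(W)$. Hence the energy shell also has volume at least $M^{-C}U(W)$, with a larger $C$.

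On the set $\{G\le W,\ D\ge\eta\}$ we have

$$
1\le\exp\Big[\frac MW(W-G)+\frac M{2W}(D-\eta)\Big].
$$

Integration of this Gaussian over $\mathbb C^M$ bounds the volume of the set by

$$
U(W)\,\frac{e^MM!}{M^M}\,\prod_{k\neq0}\Big(1-\frac1{2k^2}\Big)^{-1}e^{-M\eta/2W}\le U(W)\,M^Ce^{-M\eta/2W}.
$$

Take $\eta=1/k_{\max}$ and divide by the volume of the shell. ∎

This conclusion does not use the definition (9). For a superpolynomial time, the orbit is confined to an exponentially small part of the phase space.

## 4. Conclusions

We have shown that power-law growth of the thermalized range is a transient in the 2D GP equation on a fixed periodic square. If the range expands at fixed energy, the number of excitations must fall. Once that number is small, it is conserved to all orders. The asymptotic exponent is therefore $\alpha=0$ for every nonuniform initial condition of finite energy, at every transcendental $\mu$. This is compatible with the runs C2, C4, C5 and C6 of [2], whose fitted exponents fall from $0.12$ to $0.02$ as the initial $k_c$ increases.

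Our bounds have limits. They are upper bounds on growth, so they establish neither a logarithmic law nor eventual thermalization. The constants are far too large to predict a crossover time in a simulation. They also depend on $\mu$, so there is no conflict with wave-turbulence theory, in which $\mu\to\infty$ first. Finally, Theorem 5 concerns fixed energy, and it does not apply near the Berezinskii-Kosterlitz-Thouless transition, whose energy diverges with the cutoff.

## Appendix A. Small divisors

### A.1. Couplings that satisfy (T)

Nesterenko and Waldschmidt [15, Theorem 2] proved that

$$
|Q(\pi)|\ge\exp\big[-2\cdot10^6\,d\,(\log\lambda+d\log d)(1+\log d)\big]
$$

for every nonzero integer polynomial of degree at most $d$ and length at most $\lambda$, with $\lambda\ge3$. If $g$ is rational, then $\mu=p/(q\pi^2)$ with positive integers $p,q$. The number $(q\pi^2)^dQ(\mu)$ is a nonzero integer polynomial in $\pi$, of degree at most $2d$ and length at most $\lambda\max(p,q)^d$. Condition (T) follows.

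For almost every $\mu$, note that there are at most $(3\lambda)^{2d}$ polynomials with given bounds $d$ and $\lambda$. If $|Q(\mu)|<\eta<1$, then $\mu$ lies within $\eta^{1/d}$ of a root of $Q$. The set on which (T) fails with a given $B$ therefore has measure at most $\sum_{d,\lambda}2d\,(3\lambda)^{2d-Bd^3}$. This tends to zero as $B\to\infty$.

### A.2. A bound that is uniform in the wave numbers

Fix $r\ge3$, and consider the numbers

$$
f=n+\mu\nu-\sum_{i=1}^p\sigma_i\theta(m_i), \tag{A.1}
$$

with $(n,\nu)\in\mathbb Z^2\setminus\{0\}$, $|\nu|\le r$, $p\le r$, $\sigma_i=\pm1$ and integers $m_i\ge1$. Let $\gamma_r$ be the infimum of $\min(1,|f|)$ over all of them.

**Lemma A.** *If $\mu$ is transcendental, then $\gamma_r>0$. Under (T), $\gamma_r\ge\exp(-e^{Cr^2})$.*

*Proof.* Let $g_p$ be the same infimum over sums with at most $p$ terms, and put $g_{-1}=1$. We argue by induction on $p$. Set $m_*=(1+\mu^2)/g_{p-1}$.

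If some $m_i>m_*$, then (4) shows that removing this term changes $f$ by at most $g_{p-1}/2$. Hence $|f|\ge g_{p-1}/2$. If $|n|>2\mu r+1$, then $|f|\ge1$. Only finitely many cases remain.

In these cases use $\theta(m)=m+\mu-\sqrt{m^2+2m\mu}$ and collect equal values of $m$:

$$
f=R(\mu)+\sum_mb_m\sqrt{m^2+2m\mu}.
$$

Here $R$ is an integer polynomial of degree at most $1$, and the $b_m$ are nonzero integers. The product over all choices of sign,

$$
Q(X)=\prod_{\pm}\Big(R(X)+\sum_m\pm\, b_m\sqrt{m^2+2mX}\Big),
$$

is an integer polynomial of degree at most $2^p$.

This polynomial is not zero. If the sum over $m$ is empty, then $Q=n+\nu X$. Otherwise let $m_0$ be the smallest $m$ present. Every factor is analytic for $X>-m_0/2$, and its derivative is unbounded as $X\downarrow-m_0/2$. So no factor vanishes identically, and neither does the product.

By transcendence, $Q(\mu)\ne0$. Since $f$ is one of its factors, $f\ne0$, and so $g_p>0$.

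For the quantitative bound, each factor of $Q(\mu)$ has modulus at most $Crm_*$. The length of $Q$ is at most $(Crm_*)^{2^p}$, because length is submultiplicative and $m^2+2mX$ has length at most $(m+1)^2$. Condition (T) therefore gives

$$
\log(1/|f|)\le C\,2^{5p}\log(Crm_*).
$$

With $y_p=\log(3r/g_p)$, we obtain $y_p\le C2^{5p}y_{p-1}$. Hence $y_r\le e^{Cr^2}$. ∎

## Appendix B. Proof of Theorem 1

Set

$$
r=2s,\qquad \Lambda=\delta^{-3r},\qquad \ell=\log\Lambda,\qquad A=C_0\,(2r^2)^r\,\ell/\gamma_r,
$$

where $C_0$ is a large constant. In this appendix $C$ and $C_0$ do not depend on $r$. We assume that $\delta$ is small and that

$$
C_1A^3\le\delta^{-1/4}, \tag{B.1}
$$

with $C_1$ large and independent of $r$.

For fixed $s$, Lemma A shows that $A$ is a constant times $\log(1/\delta)$, so (B.1) holds for small $\delta$. Under (T), it holds also for $s=\lceil c\sqrt{\log\log(1/\delta)}\,\rceil$ with $c$ small, because then $\log A=O(\sqrt{\log(1/\delta)})$.

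### B.1. Polynomial norms

In sections B.1 and B.2 we keep only the modes with $0<|k|\le\min(\Lambda,k_{\max})$. For $j=(k,\sigma)$, put $z_j=a_k$ if $\sigma=+1$ and $z_j=\bar a_k$ if $\sigma=-1$. A monomial $z_{j_1}\cdots z_{j_q}$ has the indices

$$
n=\sum\sigma_ik_i^2,\qquad \nu=\sum\sigma_i,\qquad \Omega=\sum\sigma_i\omega_{k_i}.
$$

Its frequency $\Omega$ has the form (A.1).

For a homogeneous polynomial $F$ of degree $q$, with symmetric coefficients $F_{j_1\dots j_q}$, define

$$
\|F\|=\sup\sum|F_{j_1\dots j_q}|\,x^{(1)}_{j_1}\cdots x^{(q)}_{j_q},
$$

where the supremum is over nonnegative unit vectors in $\ell^2$. Symmetrizing an array of coefficients does not increase this quantity. Let $\Pi_nF$ be the part of $F$ with index $n$. Following [9], with a small change, we put

$$
[F]_\infty=\max_n\|\Pi_nF\|,\qquad [F]_1=\sum_n\|\Pi_nF\|.
$$

Write $\|a\|$ for the $\ell^2$ norm and $\partial$ for the gradient in $z$. Then

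$$
|F(a)|\le[F]_1(2\|a\|)^q,\qquad \|\partial F(a)\|\le q\,[F]_1(2\|a\|)^{q-1}. \tag{B.2}
$$

The Poisson bracket is

$$
\{F,F'\}=-i\sum_k\big(\partial_{a_k}F\,\partial_{\bar a_k}F'-\partial_{\bar a_k}F\,\partial_{a_k}F'\big),
$$

so that $\dot F=\{F,H\}$. For degrees $q$ and $q'$ we have $\|FF'\|\le\|F\|\|F'\|$. The Cauchy-Schwarz inequality in the contracted index gives $\|\{F,F'\}\|\le qq'\|F\|\|F'\|$. The index $n$ is additive under both operations. Hence

$$
[FF']_\infty\le[F]_\infty[F']_1,\qquad [\{F,F'\}]_p\le qq'\,[F]_p[F']_1\quad(p=1,\infty). \tag{B.3}
$$

Expand (2) as $P=\sum_{q\ge3}P_q$, with $P_q$ homogeneous of degree $q$. We claim that

$$
[P_q]_\infty\le(C\ell)^{q-2}. \tag{B.4}
$$

We use the Strichartz estimate of Herr and Kwak [16, Theorem 1.1]: if $\varphi$ has Fourier support in a finite set $S\subset\mathbb Z^2$, then

$$
\|e^{it\nabla^2}\varphi\|_{L^4([0,2\pi]\times\mathbb T^2)}\le C\max(1,\log\#S)^{1/4}\,\|\varphi\|_{L^2}.
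$$

The polynomials $\langle v^2\rangle$, $\langle|v|^2v\rangle$ and $\langle|v|^4\rangle$ have bounded coefficients in $z$, supported on $\sum\sigma_ik_i=0$. Fix the signs $\sigma_i$ and the index $n$. The corresponding sum of $\prod_i x^{(i)}_{j_i}$ is the space-time average of $e^{int}\prod_iU_i$, where

$$
U_i=\sum_kx^{(i)}_{(k,\sigma_i)}\,e^{i\sigma_i(k\cdot x-k^2t)}.
$$

By Hölder's inequality and the Strichartz estimate, this average is at most $C\ell$. So the three polynomials have $[\,\cdot\,]_\infty\le C\ell$.

Next,

$$
D=\sum_k\big[(u_k^2+w_k^2)|a_k|^2-(\mu/\omega_k)\,\mathrm{Re}(a_ka_{-k})\big].
$$

Thus $\|\Pi_nD\|\le C/(1+|n|)$, and $[D]_1\le C\ell$. Expanding $\sqrt{1-D}$ and using (B.3) proves (B.4).

### B.2. Construction of the invariants

We work with formal power series, so no question of convergence arises. Let $\chi=\chi_3+\dots+\chi_r$ and $\mathcal L F=\{F,\chi\}$. The part of degree $q$ in $e^{\mathcal L}(H_2+P)$ is $\{H_2,\chi_q\}+F_q$. Here $F_q$ is the part of degree $q$ in

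$$
P+\sum_{j\ge1}\frac{\mathcal L^jP}{j!}+\sum_{j\ge1}\frac{\mathcal L^j\{H_2,\chi\}}{(j+1)!}, \tag{B.5}
$$

and it involves only the $\chi_p$ with $p<q$.

Let $Z_q$ be the part of $F_q$ with $n=\nu=0$. Define $\chi_q$ by multiplying every other monomial of $F_q$ by $i/\Omega$. Then $\{H_2,\chi_q\}=Z_q-F_q$, and

$$
e^{\mathcal L}(H_2+P)=H_2+Z+(\text{terms of degree}>r),\qquad Z=\sum_{q=4}^rZ_q. \tag{B.6}
$$

There is no $Z_3$, because $\nu$ is odd in degree $3$.

The divisors satisfy $|\Omega|\ge\gamma_r$ and $|\Omega-n|\le\mu r$. Hence $1/|\Omega|\le Cr/[\gamma_r(1+|n|)]$. Summation over $|n|\le r\Lambda^2$ gives $[\chi_q]_1\le A[F_q]_\infty$.

We show by induction that

$$
[F_q]_\infty\le A^{3q-8},\qquad [\chi_q]_1\le A^{3q-7}. \tag{B.7}
$$

By (B.4), $[P_q]_\infty\le\frac12A^{3q-8}$. Every other term of $F_q$ starts from $P_{p_0}$ or $Z_{p_0}-F_{p_0}$, and takes $j\ge1$ brackets with $\chi_{p_1},\dots,\chi_{p_j}$, where $\sum_{i=0}^j(p_i-2)=q-2$. By (B.3) and the induction hypothesis, its norm $[\,\cdot\,]_\infty$ is at most $r^{2r}A^{3q-8-j}$. There are at most $2^r$ such terms, so their sum is at most $\frac12A^{3q-8}$. This proves (B.7).

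The polynomial $Z$ commutes with $\mathcal N$ and with $J=\sum k^2|a_k|^2$. Moreover,

$$
H_2+Z=J+\mu\mathcal N-(\Theta-Z).
$$

Hence both $\mathcal N$ and $\Theta-Z$ commute with $H_2+Z$.

Let $\Phi=\sum_{q=2}^r\Phi_q$ be the truncation at degree $r$ of either $e^{-\mathcal L}\mathcal N$ or $e^{-\mathcal L}(\Theta-Z)$. Let $I=\mathcal N$ or $I=\Theta$, respectively. We have $[I]_1\le C$ and $[Z_q]_1=[Z_q]_\infty$. The count of terms just used gives

$$
\Phi_2=I,\qquad \Phi_3=-\{I,\chi_3\},\qquad [\Phi_q]_1\le A^{3(q-2)}\quad(q\ge3). \tag{B.8}
$$

The map $e^{\mathcal L}$ preserves Poisson brackets. By (B.6), $\{\Phi,H_2+P\}$ therefore has no terms of degree at most $r$. Since $\{\Phi,H_2\}$ has degree at most $r$, we obtain the identity

$$
\{\Phi,H_2+P\}=\sum_{q=2}^r\ \sum_{p\ge r+3-q}\{\Phi_q,P_p\}. \tag{B.9}
$$

Both sides converge for small $\|a\|$.

### B.3. Estimates along a solution

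Let $a(t)$ be a solution of the full equation. Denote by $a^\Lambda$ and $v^\Lambda$ the restrictions to $|k|\le\Lambda$. We work on a time interval around $0$ on which $\mathcal N\le4\delta^2$. There $D\le1/2$ and $G\le E\le1/\delta$. Recall also that $E\ge\mu/2$.

The Gagliardo-Nirenberg inequalities give $\|v^\Lambda\|_{L^4}^2\le C\delta\sqrt E$ and $\|v^\Lambda\|_{L^6}^3\le C\delta E$. Differentiating the terms of (2), we find

$$
\|\partial P_p(a^\Lambda)\|\le C^pE\,\delta^{p-3}.
$$

We combine this with (B.2), (B.8) and (B.9), and then use (B.1):

$$
|\{\Phi,H_2+P\}(a^\Lambda)|\le(CA^3)^rE\,\delta^{r-1}\le\delta^{3r/4-2}. \tag{B.10}
$$

The modes above $\Lambda$ affect $\dot a^\Lambda$ only through $\partial P(a)-\partial P(a^\Lambda)$. By (2) and Hölder's inequality, the gradient of $P$ is Lipschitz from $L^6$ to $L^2$ on $\{D\le1/2,\ G\le E\}$, with constant $CE$. The embedding $H^{2/3}\subset L^6$ then gives

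$$
\|\partial P(a)-\partial P(a^\Lambda)\|\le CE\,\|v-v^\Lambda\|_{L^6}\le CE^{3/2}\Lambda^{-1/3}\le C\delta^{r-3/2}.
$$

By (B.1), (B.2) and (B.8), $\|\partial\Phi(a^\Lambda)\|\le C\delta$. Together with (B.10), this yields

$$
\Big|\frac{d}{dt}\Phi(a^\Lambda)\Big|\le C\delta^{3r/4-2}.
$$

Since $r\ge24$, the value of $\Phi(a^\Lambda)$ changes by at most $C\delta^4$ for $|t|\le\delta^{-r/2}$.

It remains to compare $\Phi$ with $I$. We have $\|\partial I\|\le C\sqrt I$, $[\chi_3]_1\le A^2$ and $|I(a)-I(a^\Lambda)|\le CE\Lambda^{-2}\le C\delta^4$. By (B.2) and (B.8),

$$
|\Phi(a^\Lambda)-I(a)|\le CA^2\delta^2\sqrt{I(a)}+CA^6\delta^4 .
$$

Consequently,

$$
|I(t)-I(0)|\le CA^2\delta^2\big(\sqrt{I(t)}+\sqrt{I(0)}\big)+CA^6\delta^4 .
$$

For nonnegative numbers, $|x^2-x'^2|\le\eta_1(x+x')+\eta_2^2$ implies $|x-x'|\le\eta_1+\eta_2$. Therefore

$$
\big|\sqrt{I(t)}-\sqrt{I(0)}\big|\le CA^3\delta^2\le\tfrac12\delta^{7/4}.
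$$

For $I=\mathcal N$, this gives $\sqrt{\mathcal N(t)}<2\delta$. By continuity, the assumption $\mathcal N\le4\delta^2$ holds throughout $|t|\le\delta^{-s}$. The two choices of $s$ described after (B.1) give the two assertions of Theorem 1. ∎

### B.4. Aliasing

For the collocation scheme on an $N_c\times N_c$ grid, wave vectors are defined modulo $N_c$ and represented in $(-N_c/2,N_c/2]^2$. The average $\langle\cdot\rangle$ is the grid average, and $k_{\max}=N_c/2$. The reflection $k\mapsto-k$ still preserves $k^2$, so the Bogoliubov transformation is unchanged. The proofs need two modifications.

First, the constraint $\sum\sigma_ik_i=0$ holds only modulo $N_c$. In the proof of (B.4), each sum splits into at most 25 averages of the same kind, each with an extra factor of modulus $1$.

Second, the grid average of $|v|^4$ or $|v|^6$ is a sum of at most 49 Fourier coefficients of that function. It is therefore at most 49 times the continuous average, while the two $L^2$ norms coincide.

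Only the constants change, and Theorems 1–5 remain valid.

## References

[1] G. Krstulovic and M. Brachet, Phys. Rev. Lett. **106**, 115303 (2011); Phys. Rev. E **83**, 066311 (2011).

[2] V. Shukla, M. Brachet and R. Pandit, *Turbulence in the two-dimensional Fourier-truncated Gross-Pitaevskii equation*, arXiv:1301.3383.

[3] B. V. Svistunov, J. Moscow Phys. Soc. **1**, 373 (1991).

[4] Y. Zhu, B. Semisalov, G. Krstulovic and S. Nazarenko, *Self-similar evolution of wave turbulence in Gross-Pitaevskii system*, arXiv:2305.03924.

[5] J. Laurie, S. Thalabard and S. Nazarenko, *Dynamical cooling driven by self-similar fronts in the 2D nonlinear Schrödinger model*, arXiv:2605.06396.

[6] V. S. L'vov and S. Nazarenko, *Discrete and mesoscopic regimes of finite-size wave turbulence*, arXiv:1006.3631.

[7] E. Faou, L. Gauckler and C. Lubich, *Sobolev stability of plane wave solutions to the cubic nonlinear Schrödinger equation on a torus*, arXiv:1109.2407.

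[8] J. Bernier and B. Grébert, *Birkhoff normal forms for Hamiltonian PDEs in their energy space*, arXiv:2102.09852.

[9] J. Bernier, B. Grébert and T. Robert, *Dynamics of quintic nonlinear Schrödinger equations in $H^{2/5^+}(\mathbb T)$*, arXiv:2305.05236.

[10] Z. Hani, *Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schrödinger equations*, arXiv:1210.7509.

[11] X. Chen, *Infinite cascades for the defocusing cubic nonlinear Schrödinger equation on the square torus*, arXiv:2611.24906.

[12] J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).

[13] R. Fjørtoft, Tellus **5**, 225 (1953).

[14] R. Jordan and C. Josserand, Phys. Rev. E **61**, 1527 (2000).

[15] Yu. Nesterenko and M. Waldschmidt, *On the approximation of the values of exponential function and logarithm by algebraic numbers*, Mat. Zapiski **2**, 23 (1996); arXiv:math/0002047.

[16] S. Herr and B. Kwak, *Strichartz estimates and global well-posedness of the cubic NLS on $\mathbb T^2$*, arXiv:2309.14275.
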